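\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathscr R}}

\begin{document}
\title[Compact groups with finite right Engel sinks]{Compact groups with finite right Engel sinks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $g$ of a group $G$ is almost right Engel if some finite set contains, for each $x\in G$, all but finitely many of the commutators $[g,x]$, $[[g,x],x],\dots$. Khukhro and Shumyatsky proved that a compact (Hausdorff) group consisting of such elements is finite-by-(locally nilpotent).

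We give a short proof of their theorem. Besides the Wilson--Zelmanov theorem on profinite Engel groups, it uses only two classical theorems of Baer and basic facts about compact groups. No earlier result on Engel sinks is needed. As a supplement, we obtain the quantitative form of the theorem without the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}

An element $g$ of a group $G$ is \emph{right Engel} if for each $x\in G$ we have $[g,{}_nx]=1$ for some $n$, and $G$ is an \emph{Engel group} if all its elements are right Engel. (Here $[a,{}_1b]=[a,b]=a^{-1}b^{-1}ab$ and $[a,{}_{n+1}b]=[[a,{}_nb],b]$.) Profinite Engel groups are locally nilpotent by a theorem of Wilson and Zelmanov \cite{wi-ze}, and so are compact Engel groups by a theorem of Medvedev \cite{med}. Compact groups are always assumed to be Hausdorff.

A \emph{right Engel sink} of $g$ is a set $\RR(g)$ such that, for each $x\in G$,
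$$
[g,{}_nx]\in \RR(g)\qquad\text{for all sufficiently large }n.
$$
The element $g$ is \emph{almost right Engel} if it has a finite right Engel sink. Left Engel elements and sinks are defined in the same way by the commutators $[x,{}_ng]$. Khukhro and Shumyatsky described the compact groups with finite left Engel sinks in \cite{ks-left}, and then proved the following result \cite[Theorem~1.1]{ks-right}.

\begin{theorem}\label{t-main}
If every element of a compact group $G$ is almost right Engel, then there is a finite normal subgroup $N$ of $G$ such that $G/N$ is locally nilpotent.
\end{theorem}

The proof in \cite{ks-right} involves coprime actions, profinite $FC$-groups, Hall's nilpotency criterion, Schur multipliers, the structure theory of compact groups, and theorems on linear groups. It also appeals twice to the results of \cite{ks-left} on left sinks. The later papers on countable right sinks \cite{ks-count} and on right sinks of commutators \cite{ks-comm} treat weaker hypotheses and build on this earlier work.

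The purpose of this note is to prove Theorem~\ref{t-main} without any of these tools. There are three steps. First, differentiating an Engel commutator shows that the identity component $G_0$ is central. Second, every element of $G/G_0$ lies in an open Engel subgroup, so by compactness finitely many such subgroups cover $G/G_0$; their intersection consists of right Engel elements. Third, two theorems of Baer turn a locally nilpotent normal subgroup of finite index consisting of right Engel elements into the required subgroup $N$. The only deep result used is the Wilson--Zelmanov theorem, which is a special case of Theorem~\ref{t-main} and is also used in \cite{ks-right}. With small changes the argument applies to left sinks as well (Remark~\ref{r-left}).

Some of the ideas have precedents. The device of choosing an open normal subgroup that avoids the nontrivial elements of a sink, and then applying Baer's results on Engel elements, comes from \cite[\S\,4]{ks-right}. Lemma~\ref{l-open} below is Proposition~4.5 of that paper; we prove it differently, by a nested-set argument of Baire category type. The link between coverings by subgroups and central series goes back to Baer's description of centre-by-finite groups; compare \cite{kappe,shu-cover,tom}. Lemma~\ref{l-abstract} is a local variant of the theorem of De Falco, de Giovanni, Musella, and Sysak \cite{dgms} that hypercentre-by-finite groups are finite-by-hypercentral, which Shumyatsky \cite{shu-lin} used for linear groups with finite sinks.

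It is also shown in \cite[Corollary~5.7]{ks-right}, using the classification of finite simple groups, that $|N|$ can be bounded in terms of a common bound for the sizes of the sinks. We recover this in Corollary~\ref{c-bound}, with the odd order theorem and a result of Guralnick and Tracey \cite{gu-tr} in place of the classification.

Engel sinks and Engel elements in abstract groups are discussed in \S\,\ref{s-prop}, and profinite groups in \S\,\ref{s-pf}. The proof of Theorem~\ref{t-main} is completed in \S\,\ref{s-comp}. Finite groups are left until \S\,\ref{s-f}, since they are needed only for the bound.

We write $\gamma_i(G)$ and $\zeta_i(G)$ for the terms of the lower and upper central series, $\zeta_\infty(G)$ for the hypercentre, and $\gamma_\infty(G)=\bigcap_i\gamma_i(G)$. These subgroups, as well as $\langle S\rangle$, are taken in the abstract sense, without closure. A quantity is \emph{$m$-bounded} if it does not exceed a function of $m$ alone.

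\section{Properties of Engel sinks and Engel elements}\label{s-prop}

The symbol $\RR(g)$ will denote a fixed finite right Engel sink of $g$; it need not be minimal. Intersecting $\RR(g)$ with a subgroup containing $g$ gives a sink in that subgroup, and a surjective homomorphism maps $\RR(g)$ onto a sink of the image of $g$. Thus finiteness of the sinks, and any bound for their sizes, pass to subgroups and homomorphic images.

We quote the following results.

\begin{theorem}[{Wilson--Zelmanov \cite[Theorem~5]{wi-ze}}]\label{t-wz}
A profinite Engel group is locally nilpotent.
\end{theorem}

\begin{theorem}[{Baer; see \cite[12.3.7 and 14.5.1]{rob}}]\label{t-baer}
Let $L$ be a group.

{\rm (a)} If $L$ satisfies the maximal condition on subgroups, in particular if $L$ is finite, then the set of right Engel elements of $L$ is $\zeta_\infty(L)$, and $\zeta_\infty(L)=\zeta_k(L)$ for some integer $k$.

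{\rm (b)} If $L/\zeta_k(L)$ is finite, then $\gamma_{k+1}(L)$ is finite.
\end{theorem}

The next lemma supplies the subgroup $N$ in Theorem~\ref{t-main}.

\begin{lemma}\label{l-abstract}
Suppose that a group $G$ has a locally nilpotent normal subgroup $U$ of finite index whose elements are right Engel in $G$. Let $H$ be a finitely generated subgroup with $G=HU$. Then $N=\gamma_\infty(H)$ is a finite normal subgroup of $G$, and $G/N$ is locally nilpotent.
\end{lemma}

\begin{proof}
Let $L$ be any finitely generated subgroup containing $H$. The subgroup $L\cap U$ has finite index in $L$, so it is finitely generated and hence nilpotent. Therefore $L$ satisfies the maximal condition. By Theorem~\ref{t-baer}, for some $k$ we have $L\cap U\leq\zeta_k(L)$ and $\gamma_{k+1}(L)$ is finite. It follows that $\gamma_\infty(L)$ is finite and $L/\gamma_\infty(L)$ is nilpotent.

Furthermore, $L=H(L\cap U)=H\zeta_k(L)$. Put $\zeta_i(L)=1$ for $i\leq 0$. By the standard inclusion $[\gamma_j(L),\zeta_k(L)]\leq\zeta_{k-j}(L)$, induction on $j$ gives
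$$
\gamma_{j+1}(L)\leq\gamma_{j+1}(H)\,\zeta_{k-j}(L)\qquad\text{for all }j\geq 0.
$$
Taking $j\geq k$ we obtain $\gamma_\infty(L)=\gamma_\infty(H)=N$. Thus $N$ is finite and normal in $L$, and $L/N$ is nilpotent. Since each finite subset of $G$ lies in such a subgroup $L$, the result follows.
\end{proof}

\section{Profinite groups}\label{s-pf}

In this section $G$ is a profinite group in which every element is almost right Engel. Our aim is the following.

\begin{proposition}\label{p-prof}
The group $G$ has an open normal subgroup whose elements are right Engel in $G$.
\end{proposition}

Note that if $U$ is an open normal subgroup and $g\in G$, then $U\langle g\rangle$ is an open subgroup and $U\langle g\rangle/U$ is cyclic. Hence
\begin{equation}\label{e-in}
[g,{}_nx]\in U\qquad\text{for all }x\in U\langle g\rangle\text{ and }n\geq 1.
\end{equation}

\begin{lemma}\label{l-open}
The group $G$ has an open normal pronilpotent subgroup.
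\end{lemma}

\begin{proof}
Suppose not. Then there is a chain $G=U_0>U_1>\cdots$ of open normal subgroups of $G$ in which no factor $U_i/U_{i+1}$ is nilpotent. We construct an element with no finite sink.

Put $g_0=1$, and suppose that $g_i$ has been chosen. The finite group $U_i\langle g_i\rangle/U_{i+1}$ is not nilpotent and is generated by the image of the coset $g_iU_i$. So this image is not contained in the hypercentre. By Theorem~\ref{t-baer}(a) there are $g_{i+1}\in g_iU_i$ and $x_i\in U_i\langle g_i\rangle$ such that
$$
[g_{i+1},{}_nx_i]\notin U_{i+1}\qquad\text{for all }n\geq 1.
$$
The closed sets $g_iU_i$ are nested, so by compactness they have a common element $g$. For each $i$ we have $gU_{i+1}=g_{i+1}U_{i+1}$ and $x_i\in U_i\langle g\rangle$. In view of \eqref{e-in},
$$
[g,{}_nx_i]\in U_i\setminus U_{i+1}\qquad\text{for all }n\geq 1.
$$
Thus the finite set $\RR(g)$ meets each of the infinitely many disjoint sets $U_i\setminus U_{i+1}$, a contradiction.
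\end{proof}

\begin{lemma}\label{l-cover}
Every element $g\in G$ lies in an open subgroup that is an Engel group.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-open} and the finiteness of $\RR(g)$, there is an open normal pronilpotent subgroup $U$ with $U\cap\RR(g)\subseteq\{1\}$. Put $H=U\langle g\rangle$. By \eqref{e-in}, the element $g$ is right Engel in $H$.

Let $V$ be an open normal subgroup of $H$. The image of $g$ lies in the hypercentre of $H/V$ by Theorem~\ref{t-baer}(a). The quotient of $H/V$ by its hypercentre is therefore an image of the nilpotent group $UV/V$. Hence $H/V$ is nilpotent.

Given $a,b\in H$, choose $V$ so that $V\cap\RR(a)\subseteq\{1\}$. For large $n$ the commutator $[a,{}_nb]$ lies both in $V$ and in $\RR(a)$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-prof}]
By Lemma~\ref{l-cover} and compactness, $G=H_1\cup\dots\cup H_s$ for some open Engel subgroups $H_j$. Let $U$ be an open normal subgroup of $G$ contained in $H_1\cap\dots\cap H_s$. Any $u\in U$ and $x\in G$ lie together in one of the $H_j$, so $[u,{}_nx]=1$ for some $n$.
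\end{proof}

\section{Compact groups}\label{s-comp}

We need three standard facts about a compact group $G$ with identity component $G_0$; see \cite{h-m}. The quotient $G/G_0$ is profinite. The continuous finite-dimensional unitary representations of $G$ separate its points (the Peter--Weyl theorem). Finally, a closed connected group of unitary matrices is a Lie group, and so is generated by its one-parameter subgroups $\{e^{tX}\mid t\in\mathbb R\}$.

\begin{lemma}\label{l-central}
If every element of a compact group $G$ is almost right Engel, then $G_0\leq Z(G)$.
\end{lemma}

\begin{proof}
By the facts just listed, we may assume that $G$ is a closed group of unitary matrices, and it suffices to show that any $g\in G$ commutes with any matrix $X$ such that $e^{tX}\in G$ for all real $t$. Consider the real-analytic matrix functions
$$
f_n(t)=[g,{}_n\,ge^{tX}],\qquad t\in\mathbb R,\quad n\geq 1.
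$$
For each $t$, some $f_n(t)$ belongs to $\RR(g)$. There are only countably many pairs $(n,r)$ with $r\in\RR(g)$, so some $f_n$ takes one value at uncountably many points. These points have a limit point in $\mathbb R$, so this $f_n$ is constant.

Let $A$ be the linear operator $Y\mapsto g^{-1}Yg$ on the space of complex matrices. We have $f_j(0)=1$ for all $j$. Differentiating at $t=0$ the equations
$$
f_1(t)=g^{-1}e^{-tX}ge^{tX},\qquad
f_{j+1}(t)=f_j(t)^{-1}e^{-tX}g^{-1}f_j(t)\,ge^{tX},
$$
we get $f_1'(0)=-(A-1)X$ and $f_{j+1}'(0)=(A-1)f_j'(0)$. Hence $(A-1)^nX=-f_n'(0)=0$. The unitary matrix $g$ is diagonalizable, and therefore so is $A$. It follows that $(A-1)X=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Proposition~\ref{p-prof}, the profinite group $G/G_0$ has an open normal subgroup $U/G_0$ consisting of right Engel elements of $G/G_0$. This subgroup is locally nilpotent by Theorem~\ref{t-wz}. Since $G_0$ is central by Lemma~\ref{l-central}, the subgroup $U$ is also locally nilpotent, and its elements are right Engel in $G$. As $U$ has finite index, Lemma~\ref{l-abstract} completes the proof.
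\end{proof}

\begin{remark}\label{r-left}
The same argument proves the theorem of \cite{ks-left}, in which all elements have finite left Engel sinks. In Lemmas~\ref{l-open} and \ref{l-cover}, interchange the two arguments of each Engel commutator and replace the hypercentre by the Fitting subgroup, which in a finite group is the set of left Engel elements \cite[12.3.7]{rob}. The group $H/V$ in Lemma~\ref{l-cover} is then nilpotent as a product of two nilpotent normal subgroups. In Lemma~\ref{l-central} take $f_n(t)=[e^{tX},{}_ng]$, for which $f_n'(0)=(A-1)^nX$. Sinks are used nowhere else in the proof.
\end{remark}

\section{Finite groups}\label{s-f}

This section is a supplement and is not needed for Theorem~\ref{t-main}. We reprove \cite[Theorem~3.1]{ks-right} without the classification and deduce the bound for $|N|$.

\begin{theorem}\label{t-finite}
If every element of a finite group $G$ has a right Engel sink of cardinality at most $m$, then $|\gamma_\infty(G)|$ is $m$-bounded.
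\end{theorem}

We use the following facts about a finite group $K$, none of which depends on the classification.
\begin{itemize}
\item[(A)] If $K$ is non-abelian simple, then $|K|$ is even \cite{f-t}.
\item[(B)] If $t$ is an automorphism of order $2$ with $[K,t]=K$, then $|K|$ is bounded in terms of the number of elements of odd order inverted by $t$ \cite[Theorem~1.7]{gu-tr}.
\item[(C)] If $Z(K)=1$, then $C_K(\gamma_\infty(K))\leq\gamma_\infty(K)$ \cite{sch}; hence $|K|$ is bounded in terms of $|\gamma_\infty(K)|$.
\item[(D)] The order of $\gamma_\infty(K)$ is bounded in terms of $|K:\zeta_\infty(K)|$ \cite{kos}.
\end{itemize}
That (B) applies to right sinks was observed in \cite[\S\,2]{ks-small}.

In the next three lemmas $G$ is as in Theorem~\ref{t-finite}. The first is contained in \cite[Lemma~3.2]{ks-right}, and we include its proof.

\begin{lemma}\label{l-coprime}
Let $g\in G$ normalize an abelian subgroup $V$ of order coprime to $|g|$. Then $[V,g]\subseteq\RR(g)$, and if $1\ne v\in[V,g]$, then $[g,{}_n\,gv]\ne1$ for all $n$.
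\end{lemma}

\begin{proof}
Since $V=[V,g]\times C_V(g)$, the map $v\mapsto[v,g]$ is an automorphism of $[V,g]$. For $v\in[V,g]$, the sequence $[g,{}_n\,gv]=[v,{}_ng]^{-1}$ therefore takes the value $v^{-1}$ infinitely often, and has no trivial terms if $v\ne 1$.
\end{proof}

\begin{lemma}\label{l-order}
The non-central chief factors of $G$ have $m$-bounded order.
\end{lemma}

\begin{proof}
Passing to a quotient, it suffices to consider a non-central minimal normal subgroup $V$. If $V$ is non-abelian, use (A) to choose an involution in each of its simple factors, and let $t$ be their product. Then $[V,t]=V$. If $t$ inverts an element $y$ of odd order, then $y\in[\langle y\rangle,t]\subseteq\RR(t)$ by Lemma~\ref{l-coprime}. So $|V|$ is $m$-bounded by (B).

Now let $V$ be an elementary abelian $p$-group, and let $B$ be a minimal normal subgroup of $G/C_G(V)$. By irreducibility $C_V(B)=1$ and $[V,B]=V$; in particular, $B$ is not a $p$-group. Each $p'$-element $b\in B$ is the image of a $p'$-element of $G$, so $|[V,b]|\leq m$ by Lemma~\ref{l-coprime}.

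If $B$ is non-abelian, then it has $m$-bounded order by the first paragraph and is generated by its $p'$-elements $b$. Then $V$ is the product of the subgroups $[V,b]$, and $|V|\leq m^{|B|}$. If $B$ is abelian, then it is a $p'$-group, and $V$ is a direct product of nontrivial irreducible $B$-modules $W$. For each $W$ we have $[W,b]=W$ whenever $b\notin C_B(W)$, hence for at least half of the elements $b\in B$. Averaging over $B$, we find $b$ with $\dim[V,b]\geq\frac12\dim V$. Thus $|V|\leq m^2$.
\end{proof}

\begin{lemma}\label{l-number}
The number of non-central factors in a chief series of $G$ is $m$-bounded.
\end{lemma}

\begin{proof}
Let $c$ be the bound given by Lemma~\ref{l-order}, and let $V=K/M$ be a non-central factor of the series. There are $g\in G/M$ and $v\in V$ such that $[g,{}_n\,gv]\ne1$ for all $n$. Indeed, if $V$ is a $p$-group, then some $p'$-element $g$ acts nontrivially on it, and Lemma~\ref{l-coprime} applies. If $V$ is non-abelian, then any $1\ne g\in V$ fails to be right Engel in $V$, by Theorem~\ref{t-baer}(a).

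These commutators lie in $V$. The first of them is $(v^g)^{-1}v$, and the others are obtained by iterating $u\mapsto u^{-1}(u^g)^v$. So they do not change if $g$ is replaced by an element inducing the same automorphism of $V$. Since $|G:C_G(V)|\leq c!$, the sink $\RR(h)$ meets $K\setminus M$ for at least $|G|/c!$ elements $h\in G$. The sets $K\setminus M$ for different factors are disjoint, so each $\RR(h)$ meets at most $m$ of them. Hence there are at most $m\cdot c!$ non-central factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-finite}]
By Lemmas~\ref{l-order} and \ref{l-number}, it is enough to bound $|\gamma_\infty(G)|$ in terms of $m$ and the number $k$ of non-central factors in a chief series. We use induction on $k$. Put $K=G/\zeta_\infty(G)$. If $K=1$, then $\gamma_\infty(G)=1$; this covers the case $k=0$. Otherwise a minimal normal subgroup $V$ of $K$ is non-central, since $Z(K)=1$. Then $|V|$ is bounded by Lemma~\ref{l-order}, and $|\gamma_\infty(K/V)|$ is bounded by induction. Hence $|\gamma_\infty(K)|$ is bounded. Now (C) bounds $|K|$, and (D) bounds $|\gamma_\infty(G)|$.
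\end{proof}

\begin{corollary}\label{c-bound}
If every element of a compact group $G$ has a right Engel sink of cardinality at most $m$, then the subgroup $N$ in Theorem~\ref{t-main} can be chosen of $m$-bounded order.
\end{corollary}

\begin{proof}
The subgroup $N$ given by Lemma~\ref{l-abstract} is $\gamma_\infty(H)$, where $H$ is finitely generated and nilpotent-by-finite, hence residually finite. Choose a normal subgroup $M$ of finite index in $H$ with $M\cap N=1$. Since $N=\gamma_i(H)$ for all large $i$, we have $N\cong\gamma_\infty(H/M)$, and Theorem~\ref{t-finite} applies to $H/M$.
\end{proof}

\end{document}
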